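\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Leb}{\operatorname{Leb}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title{Lyapunov Exponents at Weak Coupling for Potentials with Arbitrarily Slow Decay of Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the weak disorder formula for the Lyapunov exponent of a one-dimensional discrete Schr\"odinger operator for every ergodic, purely nondeterministic potential of finite variance. No rate of mixing is assumed, and the convergence is locally in $L^1$ with respect to the energy.

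For potentials generated by intermittency maps, the formula holds at every energy inside the band other than its centre, even when the potential is superdiffusive. We also prove the formula for Gaussian potentials whose power spectrum vanishes on an interval, as predicted by Izrailev and Krokhin.
\end{abstract}

\section{Introduction}
\label{sec-intro}

The Lyapunov exponent of a Schr\"odinger operator with a small and rapidly mixing potential is known to leading order: it is proportional to the power spectrum of the potential at twice the wave number. To be precise, let $f:X\to X$ be an ergodic measure-preserving map of a standard probability space $(X,\mathcal B,\mu)$, and let $v\in L^2$ be real with $\int v\,d\mu=0$. For $\lambda\ge0$, define
\[
(H_x\phi)(n)=\phi(n+1)+\phi(n-1)+\lambda v(f^nx)\phi(n)
\]
on $\ell^2(\Z_{\ge0})$, with $\phi(-1)=0$. The Lyapunov exponent is
\[
L_\lambda(E)=\lim_{n\to\infty}\frac1n\int\log\|A(f^{n-1}x)\cdots A(x)\|\,d\mu,\qquad
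A=\begin{pmatrix}E-\lambda v&-1\\1&0\end{pmatrix}.
\]
Write $c_n=\int v\;v\circ f^{|n|}\,d\mu=\int e^{in\theta}\,d\sigma(\theta)$, where $\sigma$ is the spectral measure of $v$. The {\em power spectrum} $S(\theta)=\lim_{t\uparrow1}\sum_{n\in\Z}t^{|n|}c_ne^{in\theta}$ exists almost everywhere, and $S\,d\theta/2\pi$ is the absolutely continuous part of $\sigma$. The {\em weak disorder formula} asserts that
\begin{align}\label{eq-main}
\lim_{\lambda\to0}\lambda^{-2}L_\lambda(2\cos k)=\ell(2\cos k):=\frac{S(2k)}{8\sin^2k},\qquad k\in(0,\pi).
\end{align}

For independent potentials this is due to Thouless~\cite{Thouless}, with a proof by Pastur \& Figotin~\cite{PF}. (The band centre $k=\pi/2$ is a true exception~\cite{KW}.) A continuous time version for Markov noise is in~\cite{APW}. Chulaevsky \& Spencer~\cite{CS} and Bourgain \& Schlag~\cite{BS} treated potentials generated by uniformly hyperbolic maps. The most general result known to us is that of Sadel \& Schulz-Baldes~\cite{SSB}, who allow sufficiently fast polynomial mixing. In all of these results the correlations are summable.

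In the physics literature, \eqref{eq-main} is applied to arbitrary stationary potentials~\cite{Luck,IK,IKM}. The case of long range correlations has attracted particular interest, since $S$ can then be unbounded or discontinuous. To our knowledge, it has remained open whether the formula is valid in this case. In this paper we show that it is valid for all purely nondeterministic potentials, however slowly their correlations decay (Theorem~\ref{thm-main}).

Our starting point is the work of Gottwald \& Melbourne~\cite{GM} on compact group extensions. They showed that rotation can restore normal diffusion to a superdiffusive observable. Long laminar phases contribute only geometric sums, and a twisted transfer operator then gives a martingale-coboundary decomposition in the manner of~\cite{Gordin,FMT}. Here the rotation is supplied by the Pr\"ufer phase, which for small $\lambda$ is a perturbed circle extension of $f$. We show that a twisted decomposition at the one frequency $2k$ implies~\eqref{eq-main}. Nothing is required at frequency zero, although the perturbation of the phase may be superdiffusive. Our second ingredient is a weak type estimate, Theorem~\ref{thm-weak}, which is uniform in $\lambda$ and holds for all ergodic potentials. It allows us to pass to limits in $L^2$, and this is how the rate of mixing is removed.

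\begin{rmk}
Theorem~\ref{thm-main} can be viewed as a nonlinear counterpart of the central limit theorem for rotated sums at almost every frequency~\cite{PW,CC}. The identity behind Theorem~\ref{thm-weak} is a two-energy version of an identity from Kotani theory~\cite{Kotani,Simon}. The use of second order perturbation theory to bound energy integrals of a positive quantity goes back to sum rule arguments such as~\cite{DK}. Wave propagation over finite distances in media with long range correlations is studied in~\cite{GS}.
\end{rmk}

We begin with a concrete family of examples and state the general results in Subsection~\ref{sec-general}.

\subsection{Intermittency maps}

Let $\gamma\in(0,1)$, and let $f:[0,1]\to[0,1]$ be the map~\cite{LSV}
\begin{align}\label{eq-LSV}
f(x)=\begin{cases}x(1+2^\gamma x^\gamma),&x\le\frac12\\2x-1,&x>\frac12\end{cases}
\end{align}
with its absolutely continuous invariant probability measure $\mu$. When $\gamma\ge\frac12$ and $v(0)\ne0$, the correlations of a H\"older observable $v$ are not summable and its Birkhoff sums are superdiffusive~\cite{Gouezel}. The Lyapunov exponent nevertheless has the normal scaling.

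\begin{thm}\label{thm-PM}
Let $\gamma\in(0,1)$ and let $v$ be $\eta$-H\"older with mean zero, where $\eta>\max\{0,2\gamma-1\}$. Then $S(2k)$ exists and~\eqref{eq-main} holds for every $k\in(0,\pi)$, $k\ne\pi/2$.
\end{thm}

\subsection{General ergodic maps}
\label{sec-general}

Let $P$ be the transfer operator, so $\int Pu\;u'\,d\mu=\int u\;u'\circ f\,d\mu$. Eigenvalues of $f$ are eigenvalues of $u\mapsto u\circ f$ on $L^2$; they form a countable group. Our criterion at a fixed energy is as follows.

\begin{thm}\label{thm-fixed}
Let $k\in(0,\pi)$ and $\omega=e^{-2ik}$, and suppose that $\omega^2$ is not an eigenvalue of $f$. Suppose that $v=\psi-\omega P\psi$, where either $\psi\in L^2$, or $\psi\in L^1$ and $v\in L^\infty$. Then $S(2k)$ exists and~\eqref{eq-main} holds.
\end{thm}

The hypothesis is a twisted martingale-coboundary decomposition: setting $\hat v=\psi-(P\psi)\circ f$, we have $P\hat v=0$ and $v=\hat v+(P\psi)\circ f-\omega P\psi$.

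Next, let $\mathcal B_\infty=\bigcap_{n\ge0}f^{-n}\mathcal B$ and $v_\infty=\mathbb E(v|\mathcal B_\infty)$. We call $v$ {\em purely nondeterministic} if $v_\infty=0$, equivalently if $\|P^nv\|_2\to0$. In that case $\sigma$ is absolutely continuous. The following is our main result.

\begin{thm}\label{thm-main}
If $v\in L^2$ is purely nondeterministic, then
\begin{align}\label{eq-L1}
\lim_{\lambda\to0}\int_I|\lambda^{-2}L_\lambda(s)-\ell(s)|\,ds=0\quad\text{for every compact }I\subset(-2,2).
\end{align}
More generally, if the spectral measure of $v_\infty$ is singular, then $\lambda^{-2}L_\lambda\to\ell$ in measure on $(-2,2)$.
\end{thm}

\begin{rmk}
(a) Any stationary ergodic sequence $(V_n)$ can be realised on the one-sided shift, and $L_\lambda$ is unchanged by reversing time. Hence~\eqref{eq-L1} holds for centred sequences of finite variance as soon as $\mathbb E(V_0|V_j,\,j\ge n)\to0$ or $\mathbb E(V_0|V_j,\,j\le -n)\to0$ in $L^2$. This includes all strongly mixing sequences, all one-sided functions of i.i.d.\ variables, all observables of exact maps, and all finite-valued observables of $K$-automorphisms.

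\vspace{1ex}\noindent
(b) If $v\neq0$ is purely nondeterministic, then $S>0$ almost everywhere by Szeg\H{o}'s theorem. Kotani theory gives $L_\lambda>0$ almost everywhere but says nothing about its size. By~\eqref{eq-L1}, the order is exactly $\lambda^2$ outside a set of energies of small measure.

\vspace{1ex}\noindent
(c) If $\sigma$ has a singular part in $(0,2\pi)$, then~\eqref{eq-L1} is false by Lemma~\ref{lem-av}(b). So convergence in measure cannot be upgraded in the second statement.
\end{rmk}

\subsection{Application to Gaussian potentials}

Izrailev \& Krokhin~\cite{IK} proposed to create an effective mobility edge by choosing $S$ to vanish on an interval. Such potentials are deterministic, so Theorem~\ref{thm-main} does not apply to them. In the Gaussian case the method still works.

\begin{thm}\label{thm-Gauss}
Suppose that $(v\circ f^n)$ is a Gaussian sequence with spectral measure $S\,d\theta/2\pi$. Suppose that $S=0$ almost everywhere outside an open subset $O$ of the circle, and that $1/S$ is locally integrable on $O$. Then~\eqref{eq-L1} holds.
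\end{thm}

For example, $S$ can be any continuous power spectrum, or the indicator function of a symmetric union of intervals.

\begin{rmk}
Unlike~\cite{CS,BS,SSB}, we obtain no error terms, and we say nothing at the band edges. In Theorems~\ref{thm-main} and~\ref{thm-Gauss} we do not claim convergence at almost every energy. Non-Gaussian potentials for which $v_\infty$ has an absolutely continuous spectral component, such as the skew-shift potential, are not covered by these theorems.
\end{rmk}

Section~\ref{sec-fixed} introduces the Pr\"ufer phase and proves Theorem~\ref{thm-fixed}. The weak type estimate is established in Section~\ref{sec-weak}, and Theorems~\ref{thm-main} and~\ref{thm-Gauss} are deduced from it in Section~\ref{sec-main}. Section~\ref{sec-PM} verifies the hypothesis of Theorem~\ref{thm-fixed} for intermittency maps. A routine lemma on smooth averages over the energy is proved in Appendix~\ref{sec-app}.

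\paragraph{Notation}
The open upper and lower half-planes are $\C^\pm$, and $\Log$ is the principal logarithm. Constants $C$ are independent of $\lambda$ and may change from line to line. We use Kolmogorov's inequality in the following form~\cite{CMR}: the Cauchy transform of a finite complex measure $\nu$ on the line or circle has boundary values almost everywhere, and these exceed $t$ in modulus on a set of measure at most $C\|\nu\|/t$. On the line, the same bound holds on every horizontal line.

\section{Lyapunov exponents at a fixed energy}
\label{sec-fixed}

Let $\mathcal S=\C\setminus\{s\in\R:|s|\ge2\}$, and let $\rho:\mathcal S\to\C^+$ be the inverse of the conformal map $\rho\mapsto\rho+\rho^{-1}$. Then $\rho(2\cos k)=e^{ik}$ and $\overline{\rho(E)}=\rho(\bar E)^{-1}$. For $E\in\C^+$ we have $\Im\rho\ge\Im E$ and $|\rho|\ge1+\frac12\Im E$.

For $E\in\C^+$, let $G=(H_x-E)^{-1}\delta_0$ and $m=m(E,x)=-1/G(0)$. We recall some standard facts~\cite{CL,PF}. The function $m$ is analytic in $E$, and
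\begin{align}\label{eq-m}
m=E-\lambda v-\frac1{m\circ f},\qquad \Im m=\Im E\sum_{j\ge0}\Bigl|\frac{G(j)}{G(0)}\Bigr|^2.
\end{align}
In particular $\Im E\le\Im m\le|m|\le|E|+\lambda|v|+1/\Im E$, so the logarithms below are integrable. By the Thouless formula, there is a probability measure $N=N_\lambda$ on $\R$ with a finite logarithmic moment such that
\begin{align}\label{eq-Th}
w_\lambda(E):=\int\Log m\,d\mu=\int\Log(E-y)\,dN(y),\qquad L_\lambda(E)=\int\log|E-y|\,dN(y).
\end{align}
The first formula holds on $\C^+$ and the second on $\C$. It follows that $L_\lambda(s+i\eps)\downarrow L_\lambda(s)\ge0$ as $\eps\downarrow0$ for every real $s$, and that
\begin{align}\label{eq-eps}
\int_\R\{L_\lambda(s+i\eps)-L_\lambda(s)\}\,ds=\pi\eps.
\end{align}
When $\lambda=0$ we have $m=\rho$ and $w_0=\Log\rho$, and $L_0=0$ on $[-2,2]$.

For $E\in\C^+$ and $\xi\in\mathcal S$, define
\[
g=g(E,\xi)=\rho(\xi)-\frac1{m(E)\circ f},\qquad
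Q(E,\xi)=\int\{\Log(g-\lambda v)-\Log g\}\,d\mu.
\]
Since $\Im(g-tv)\ge\Im\rho(\xi)$ for real $t$, the function $Q$ is analytic in $\xi$ and
\begin{align}\label{eq-Q}
Q=-\int\!\!\int_0^\lambda\frac{v}{g-tv}\,dt\,d\mu,\qquad
\Bigl|Q+\lambda\int\frac vg\,d\mu\Bigr|\le\frac{\lambda^2\|v\|_2^2}{(\Im\rho(\xi))^2}.
\end{align}
We also need the identity
\begin{align}\label{eq-log}
\Log(1/p'-1/p)=\Log(p-p')-\Log p-\Log p',\qquad p\in\C^+,\ p'\in\C^-.
\end{align}
(Both sides are continuous logarithms of the same function, and they agree at $p=i$, $p'=-i$.) By invariance of $\mu$, this gives
\begin{align}\label{eq-logg}
\int\Log g(E,\xi)\,d\mu=\int\Log(m(E)-\rho(\xi)^{-1})\,d\mu-w_\lambda(E)+\Log\rho(\xi).
\end{align}

For the rest of this section, $\xi=E$ and $\rho=\rho(E)$. Set
\[
a=\rho-\rho^{-1},\qquad z=\frac{m-\rho}{m-\rho^{-1}},\qquad Z=\rho^{-2}\,z\circ f,\qquad q=w_\lambda-w_0.
\]
We call $z$ the {\em Pr\"ufer phase}. Part~(a) below shows that, up to terms of order $\lambda$, it is rotated by $\rho^{-2}$ at each step.

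\begin{prop}\label{prop-z}
Let $E\in\C^+$.
\begin{itemize}
\item[(a)] $1-z=\dfrac a{g-\lambda v}$, $\ 1-Z=\dfrac ag$, and $\ z-Z=-\dfrac{\lambda v}{a}(1-z)(1-Z)$.
\item[(b)] $\displaystyle q=Q(E,E)=\frac\lambda a\int vz\,d\mu+\lambda^2\int\!\!\int_0^1\frac{(1-t)v^2}{(g-\lambda v)(g-t\lambda v)}\,dt\,d\mu$.
\item[(c)] If $\Im E\le1$, then $\|z\|_2\le C\lambda|a|(\Im E)^{-3}$ and $|q|\le C\lambda^2(\Im E)^{-3}$, where $C$ depends only on $\|v\|_2$.
\end{itemize}
\end{prop}

\begin{proof}
By~\eqref{eq-m}, $m-\rho^{-1}=g-\lambda v$. This gives the first formula in~(a). The second is a direct calculation, and the third follows by subtraction. The same relation and~\eqref{eq-logg} show that $Q(E,E)=w_\lambda-\Log\rho=q$. Now substitute
\[
\frac1{g-t\lambda v}=\frac{1-z}a-\frac{(1-t)\lambda v}{(g-\lambda v)(g-t\lambda v)}
\]
into~\eqref{eq-Q}, after rescaling $t$, and use $\int v\,d\mu=0$. This proves~(b).

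By~(a), $z$ is bounded and
$(1-|\rho|^{-2})\|z\|_2\le\|z-Z\|_2\le\lambda|a|\,\|v\|_2(\Im E)^{-2}$.
This proves the first estimate in~(c). The second then follows from~(b).
\end{proof}

For $u\in L^2$ (or $u\in L^1$, when $v$ is bounded) and $|\zeta|<1$, define
\[
F_u(\zeta)=\sum_{j\ge0}\zeta^j\int u\;v\circ f^j\,d\mu=\int v\,(1-\zeta P)^{-1}u\,d\mu.
\]
For $|\omega|=1$, we write $F_u(\omega)$ for the radial limit when it exists. Note that
\begin{align}\label{eq-SF}
S(2k)=2\Re F_v(e^{-2ik})-c_0.
\end{align}

\begin{lemma}\label{lem-fixed}
Let $s=2\cos k\in(-2,2)$ and $\omega=e^{-2ik}$, and suppose that $\omega^2$ is not an eigenvalue of $f$. Let $E=s+i\eps$, where $\eps=\eps(\lambda)\in(0,\lambda^3]$. Then the following hold as $\lambda\to0$.
\begin{itemize}
\item[(a)] $z$ is uniformly bounded, and $z\to0$, $z^2\to0$ weak-$*$ in $L^\infty$.
\item[(b)] $\displaystyle\lambda^{-2}L_\lambda(E)=\Re\Bigl\{\frac1{2i\lambda\sin k}\int vz\,d\mu\Bigr\}-\frac{c_0}{8\sin^2k}+o(1)$.
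\item[(c)] Suppose that $u=\psi-\omega P\psi$, where either $\psi\in L^2$, or $\psi\in L^1$ and $v\in L^\infty$. Then $F_u(\omega)$ exists and
\begin{align}\label{eq-good}
\lambda^{-1}\int uz\,d\mu\to-\frac{F_u(\omega)}{2i\sin k}.
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
We have $\rho^{-2}=\omega+O(\eps)$ and $a=2i\sin k+O(\eps)$, and $\Im\rho$ is bounded below. By Proposition~\ref{prop-z}(a), $z$ is uniformly bounded and $|z-Z|\le C\min\{1,\lambda|v|\}$. Hence for $p=1,2$, any weak-$*$ limit point $\phi$ of $z^p$ satisfies $\phi=\omega^p\phi\circ f$. The eigenvalues form a group, so neither $\bar\omega$ nor $\bar\omega^2$ is an eigenval,ue, and $\phi=0$. This proves~(a).

In Proposition~\ref{prop-z}(b), the last integrand differs from $(1-t)v^2(1-z)^2/a^2$ by at most $Cv^2\min\{1,\lambda|v|\}$. By dominated convergence and~(a), the integral converges to $-c_0/(8\sin^2k)$. Since $\Re q=L_\lambda(E)-L_0(E)$ and $L_0(E)=O(\eps)$, part~(b) follows.

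For~(c), write
\[
(1-t\omega P)^{-1}u=\psi-(1-t)(1-t\omega P)^{-1}\omega P\psi.
\]
A fixed vector of $\omega P$ in $L^2$ satisfies $\phi\circ f=\omega\phi$ and so vanishes. By the mean ergodic theorem, the last term tends to $0$ in $L^2$ as $t\uparrow1$ if $\psi\in L^2$. By density, it tends to $0$ in $L^1$ if $\psi\in L^1$. Hence $F_u(\omega)=\int\psi v\,d\mu$. On the other hand,
\[
\int uz\,d\mu=\int\psi\,(z-\omega\,z\circ f)\,d\mu=-\frac\lambda a\int\psi v\,(1-z)(1-Z)\,d\mu+O(\eps).
\]
Here $\psi v\in L^1$. Also $(1-z)(1-Z)\to1$ weak-$*$, by~(a) and the bound on $z-Z$. This proves~\eqref{eq-good}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-fixed}]
For each $\lambda$, choose $\eps\in(0,\lambda^3]$ with $L_\lambda(s+i\eps)-L_\lambda(s)\le\lambda^3$. Now combine Lemma~\ref{lem-fixed}(b), Lemma~\ref{lem-fixed}(c) with $u=v$, and~\eqref{eq-SF}.
\end{proof}

\section{A weak type estimate for the Pr\"ufer phase}
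\label{sec-weak}

In this section, $f$ is any ergodic map and $v\in L^2$ has mean zero. We take $\eps=\lambda^3$ throughout.

\begin{thm}\label{thm-weak}
Let $I\subset(-2,2)$ be compact. There is a constant $C$ such that for all sufficiently small $\lambda>0$, all $u\in L^2$ and all $t>0$,
\[
\Leb\Bigl\{s\in I:\Bigl|\int u\,z(s+i\eps)\,d\mu\Bigr|>t\lambda\Bigr\}\le\frac{C\|u\|_2}{t}.
\]
\end{thm}

The phase $z$ is not expected to be small at any given energy. The point is that phases at different energies are almost orthogonal, so a single observable $u$ cannot correlate with many of them. We obtain this from an exact formula for a Gram kernel.

Let $\mathcal H=L^2(X\times[0,1]\times\R_+)$, with coordinates $(x,t,\tau)$. For $E\in\C^+$, define
\[
\Phi_E=e^{i\tau(m(E)-tE)}-e^{i\tau(\rho(E)-tE)}.
\]
Since $\Im m$ and $\Im\rho$ are at least $\Im E$, we have $|\Phi_E|\le2$.

\begin{lemma}\label{lem-Gram}
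For $E,E'\in\C^+$ we have $\Phi_E\in\mathcal H$ and
\[
\langle\Phi_E,\Phi_{E'}\rangle=\frac i{E-\bar E'}\Bigl\{Q(E,\bar E')+\overline{Q(E',\bar E)}\Bigr\}.
\]
\end{lemma}

\begin{proof}
Let $p$ be either $m(E)$ or $\rho(E)$, and let $p'$ be either $\overline{m(E')}$ or $\overline{\rho(E')}$. Then
\begin{align*}
\int_0^1\!\!\int_0^\infty e^{i\tau(p-tE)}e^{-i\tau(p'-t\bar E')}\,d\tau\,dt
&=\int_0^1\frac{i\,dt}{p-p'-t(E-\bar E')}\\
&=\frac i{E-\bar E'}\bigl\{\Log(p-p')-\Log(p-p'-E+\bar E')\bigr\},
\end{align*}
because the denominator stays in $\C^+$. We integrate the term in braces over $X$ in each of the four cases.

If $p=m(E)$ and $p'=\overline{m(E')}$, then $p-p'-E+\bar E'=(1/p'-1/p)\circ f$ by~\eqref{eq-m}. By~\eqref{eq-log} and invariance, the integral is $w_\lambda(E)+\overline{w_\lambda(E')}$. Taking $\lambda=0$, the case $p=\rho(E)$, $p'=\overline{\rho(E')}$ gives $w_0(E)+\overline{w_0(E')}$. With $E'=E$, these two cases show that both exponentials in $\Phi_E$ lie in $\mathcal H$. This justifies the use of Fubini's theorem in all cases.

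If $p=m(E)$ and $p'=\overline{\rho(E')}=\rho(\bar E')^{-1}$, then $p-p'-E+\bar E'=g(E,\bar E')-\lambda v$. By~\eqref{eq-logg}, the integral is $w_\lambda(E)+\overline{w_0(E')}-Q(E,\bar E')$. By symmetry, the remaining case gives $w_0(E)+\overline{w_\lambda(E')}-\overline{Q(E',\bar E)}$.

Adding the first two expressions and subtracting the last two yields the result.
\end{proof}

We also need control of smooth averages of $L_\lambda$. The proof of the next lemma is deferred to Appendix~\ref{sec-app}.

\begin{lemma}\label{lem-av}
(a) If $\Theta:\R\to\R$ is smooth and $|\Theta^{(j)}(y)|\le A(1+y^2)^{-1}$ for $0\le j\le4$, then $|\int\Theta\,(L_\lambda-L_0)\,dy|\le CA\lambda^2$.

\noindent
(b) $\lambda^{-2}L_\lambda(2\cos k)\to(8\sin^2k)^{-1}\sum_{n\in\Z}c_ne^{2ink}$ as distributions in $k\in(0,\pi)$.
\end{lemma}

It suffices to prove Theorem~\ref{thm-weak} near a given $s_0\in(-2,2)$. Choose $\kappa,\delta>0$ with $8\delta\le\kappa$ such that the disk $|\xi-s_0|\le6\delta$ lies in $\mathcal S$, and such that $\Im\rho\ge\kappa$ and $\Im\rho^{-1}\le-\kappa$ on this disk. Assume that $\eps\le\delta$. Let $J=[s_0-\delta,s_0+\delta]$, and write $E=s+i\eps$ and $E'=s'+i\eps$ for $s,s'\in J$.

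Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ for $|y-s_0|\le2\delta$ and to $0$ for $|y-s_0|\ge3\delta$. By Lemma~\ref{lem-av}(a),
\begin{align}\label{eq-mass}
\int\chi L_\lambda\,dy\le C\lambda^2.
\end{align}
For $\varphi\in L^\infty(J)$, define
\begin{gather*}
\Phi[\varphi]=\int_J\varphi(s)\Phi_E\,ds,\qquad K\varphi(y)=\int_J\frac{\varphi(s)}{E-y}\,ds,\\
\mathcal N(\varphi)^2=\int|K\varphi|^2\chi L_\lambda\,dy+\lambda^2\|\varphi\|_1^2.
\end{gather*}
Let $B=B(\lambda)$ be the least constant such that $\|\Phi[\varphi]\|_{\mathcal H}\le B\mathcal N(\varphi)$ for all $\varphi$. It is finite, since $\|\Phi_E\|_{\mathcal H}$ is bounded on $J+i\eps$ by Lemma~\ref{lem-Gram}. We will show that $B$ is bounded independently of $\lambda$. First we record how $B$ controls other functions of $m$.

\begin{prop}\label{prop-mult}
Let $\alpha,\beta$ be analytic on the disk $|\xi-s_0|\le4\delta$, with $|\alpha|\le A$ and $\Im\beta\le-\kappa$ there. Then for all $u\in L^2$ and $\varphi\in L^\infty(J)$,
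\[
\Bigl|\int_J\varphi(s)\alpha(E)\int u\Bigl\{\frac1{m(E)-\beta(E)}-\frac1{\rho(E)-\beta(E)}\Bigr\}d\mu\,ds\Bigr|\le CAB\|u\|_2\,\mathcal N(\varphi).
\]
\end{prop}

\begin{proof}
The term in braces equals $-i\int_0^1\!\int_0^\infty\Phi_E\,e^{-i\tau(\beta(E)-tE)}\,d\tau\,dt$. On the disk we have $\Im(\beta(\xi)-t\xi)\le-\kappa/2$. By Cauchy's estimates,
\[
\alpha(E)e^{-i\tau(\beta(E)-tE)}=\sum_{n\ge0}\gamma_n(t,\tau)(E-s_0)^n,\qquad|\gamma_n|\le Ae^{-\kappa\tau/2}(4\delta)^{-n}.
\]
Let $\varphi_n(s)=(E-s_0)^n\varphi(s)$. By Cauchy--Schwarz in $\mathcal H$, the quantity to be estimated is at most
\[
\sum_n\|u\gamma_n\|_{\mathcal H}\|\Phi[\varphi_n]\|_{\mathcal H}\le CAB\|u\|_2\sum_n(4\delta)^{-n}\mathcal N(\varphi_n).
\]
For $|y-s_0|\le3\delta$ we have $|K\varphi_n(y)-(y-s_0)^nK\varphi(y)|\le n(3\delta)^{n-1}\|\varphi\|_1$. Together with~\eqref{eq-mass}, this gives $\mathcal N(\varphi_n)\le C(n+1)(3\delta)^n\mathcal N(\varphi)$, and the result follows.
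\end{proof}

\begin{lemma}\label{lem-B}
$B\le C$.
\end{lemma}

\begin{proof}
Recall that $Q(E,E)=q(E)$. By Lemma~\ref{lem-Gram}, $\|\Phi[\varphi]\|_{\mathcal H}^2=I_1+2\Re(iI_2)$, where
\begin{align*}
I_1&=\int_J\!\int_J\varphi(s)\overline{\varphi(s')}\;\frac{i\bigl(q(E)+\overline{q(E')}\bigr)}{E-\bar E'}\,ds\,ds',\\
I_2&=\int_J\!\int_J\varphi(s)\overline{\varphi(s')}\;\frac{Q(E,\bar E')-Q(E,E)}{E-\bar E'}\,ds\,ds'.
\end{align*}

For real $y_0$, a residue calculation gives
\[
\frac{i\bigl(\Log(E-y_0)+\overline{\Log(E'-y_0)}\bigr)}{E-\bar E'}=\frac1\pi\int_\R\frac{\log|y-y_0|}{(E-y)(\bar E'-y)}\,dy.
\]
Integrating against $N_\lambda-N_0$ and using~\eqref{eq-Th}, we obtain
\[
\pi I_1=\int|K\varphi|^2(L_\lambda-L_0)\,dy=\int|K\varphi|^2\chi L_\lambda\,dy+\int(1-\chi)|K\varphi|^2(L_\lambda-L_0)\,dy.
\]
The function $\Theta=(1-\chi)|K\varphi|^2$ satisfies the hypothesis of Lemma~\ref{lem-av}(a) with $A=C\|\varphi\|_1^2$. Hence $I_1\le C\mathcal N(\varphi)^2$.

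Next, by Cauchy's formula,
\[
\frac{Q(E,\bar E')-Q(E,E)}{E-\bar E'}=-\frac1{2\pi i}\oint_{|\xi-s_0|=6\delta}\frac{Q(E,\xi)}{(\xi-\bar E')(\xi-E)}\,d\xi,
\]
and so
\[
|I_2|\le C\|\varphi\|_1\sup_{|\xi-s_0|=6\delta}\Bigl|\int_J\varphi(s)\frac{Q(E,\xi)}{\xi-E}\,ds\Bigr|.
\]
Fix $\xi$ on this circle and let $\beta=\rho(\xi)^{-1}$. Then $1/g=\beta+\beta^2/(m\circ f-\beta)$. Since $v$ and $Pv$ have mean zero, \eqref{eq-Q} gives
\[
Q(E,\xi)=-\lambda\beta^2\int Pv\,\Bigl\{\frac1{m(E)-\beta}-\frac1{\rho(E)-\beta}\Bigr\}d\mu+O(\lambda^2).
\]
Apply Proposition~\ref{prop-mult} with $u=Pv$, the constant function $\beta$, and $\alpha(E)=\beta^2/(\xi-E)$. We obtain
\[
|I_2|\le C\|\varphi\|_1\bigl(\lambda B\mathcal N(\varphi)+\lambda^2\|\varphi\|_1\bigr)\le C(B+1)\mathcal N(\varphi)^2.
\]
Altogether, $B^2\le C(B+1)$. Since $B$ is finite, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-weak}]
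Let $h(s)=\int u\,z(s+i\eps)\,d\mu$ for $s\in J$. Note that
\[
z=-a\Bigl\{\frac1{m-\rho^{-1}}-\frac1{\rho-\rho^{-1}}\Bigr\}.
\]
Apply Proposition~\ref{prop-mult} with $\alpha=-a$ and $\beta=\rho^{-1}$, together with Lemma~\ref{lem-B}. For all $\varphi\in L^\infty(J)$,
\[
\Bigl|\int_J\varphi h\,ds\Bigr|\le C\|u\|_2\bigl(\|K\varphi\|_{L^2(\chi L_\lambda dy)}+\lambda\|\varphi\|_1\bigr).
\]
By the Hahn--Banach theorem, there exist $h_1\in L^2(\chi L_\lambda\,dy)$ of norm at most $C\|u\|_2$, and $h_2\in L^\infty(J)$ of norm at most $C\lambda\|u\|_2$, such that
$\int\varphi h\,ds=\int K\varphi\;h_1\chi L_\lambda\,dy+\int\varphi h_2\,ds$ for all $\varphi$. That is,
\[
h(s)=\int\frac{(h_1\chi L_\lambda)(y)}{s+i\eps-y}\,dy+h_2(s)\quad\text{for almost every }s\in J.
\]
By Cauchy--Schwarz and~\eqref{eq-mass}, $\int|h_1|\chi L_\lambda\,dy\le C\lambda\|u\|_2$. The result follows from Kolmogorov's inequality.
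\end{proof}

\section{Lyapunov exponents for nondeterministic and Gaussian potentials}
\label{sec-main}

We continue to take $E=s+i\eps$, with $\eps=\lambda^3$, $s=2\cos k$ and $\omega=e^{-2ik}$. The hypothesis on $\omega^2$ in Lemma~\ref{lem-fixed} holds for all but countably many $s$.

By the spectral theorem (on the natural extension, if $f$ is not invertible), $F_u$ is the Cauchy transform of a measure on the circle of total variation at most $\|u\|_2\|v\|_2$. Hence $F_u(\omega)$ exists for almost every $s$. Call a complex-valued $u\in L^2$ {\em good} if~\eqref{eq-good} holds in the sense of convergence in measure on $(-2,2)$.

\begin{prop}\label{prop-closed}
The good functions form a closed subspace of $L^2$. If $v$ is good, then $\lambda^{-2}L_\lambda\to\ell$ in measure. If in addition $\sigma$ is absolutely continuous, then~\eqref{eq-L1} holds.
\end{prop}

\begin{proof}
Let $\Delta_\lambda u=\lambda^{-1}\int uz\,d\mu+F_u(\omega)/(2i\sin k)$. This is linear in $u$. By Theorem~\ref{thm-weak} and Kolmogorov's inequality, for each compact $I\subset(-2,2)$,
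\[
\Leb\{s\in I:|\Delta_\lambda u|>t\}\le C\|u\|_2/t
\]
uniformly for small $\lambda$. The first statement follows.

If $v$ is good, then $\lambda^{-2}L_\lambda(s+i\eps)\to\ell(s)$ in measure by Lemma~\ref{lem-fixed}(b) and~\eqref{eq-SF}. By~\eqref{eq-eps}, the same is true of $\lambda^{-2}L_\lambda(s)$.

Finally, suppose that $\sigma$ is absolutely continuous. For $\Theta\ge0$ smooth and compactly supported in $(-2,2)$,
\[
\int\Theta\,|\lambda^{-2}L_\lambda-\ell|\,ds=\int\Theta\,(\lambda^{-2}L_\lambda-\ell)\,ds+2\int\Theta\,(\ell-\lambda^{-2}L_\lambda)^+\,ds.
\]
The first term tends to zero by Lemma~\ref{lem-av}(b). The second tends to zero by dominated convergence, since $L_\lambda\ge0$ and $\ell$ is locally integrable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Proposition~\ref{prop-closed}, it is enough to show that $v-v_\infty$ and $v_\infty$ are good.

Let $u_n=v-(P^nv)\circ f^n=v-\mathbb E(v|f^{-n}\mathcal B)$. Then $P^nu_n=0$, so $u_n=\psi-\omega P\psi$ with $\psi=\sum_{j<n}\omega^jP^ju_n\in L^2$. By Lemma~\ref{lem-fixed}(c), $u_n$ is good. Since $u_n\to v-v_\infty$ in $L^2$, the limit is good.

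On $L^2(\mathcal B_\infty)$, the operator $P$ is unitary with inverse $u\mapsto u\circ f$. Since the spectral measure of $v_\infty$ is singular, $v_\infty$ is an $L^2$ limit of functions $u\in L^2(\mathcal B_\infty)$ with spectral measures supported on compact sets of Lebesgue measure zero. For such $u$ and almost every $\omega$, the spectral theorem gives $\psi=(1-\omega P)^{-1}u\in L^2$. Again $u$ is good, and hence so is $v_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Gauss}]
We may suppose that $f$ is the two-sided shift, with coordinates $V_j=v\circ f^j$. Then $f$ is mixing. The map $V_j\mapsto e^{ij\theta}$ identifies the closed complex span of the $V_j$ with $L^2(S\,d\theta/2\pi)$.

Let $b\in C_c^\infty(O)$, and let $u$ correspond to $b/S$. Then $b_j=\int uV_j\,d\mu$ is the $j$th Fourier coefficient of $b$, and so decays faster than any power of $j$. Also $\|u-v\|_2^2=\int_O|b-S|^2S^{-1}\,d\theta/2\pi$. This can be made arbitrarily small, since $C_c^\infty(O)$ is dense in $L^2(O,S^{-1}d\theta)$. By Proposition~\ref{prop-closed}, it therefore suffices to show that $u$ is good.

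Fix $s\ne0$, and regard $z$ as a function of $V_0,V_1,\dots$. Let $\partial_j=\partial/\partial V_j$. The resolvent identity gives $\partial_jm=-\lambda(G(j)/G(0))^2$. By~\eqref{eq-m},
\begin{align}\label{eq-dz}
|\partial_jz|=\frac{|a|\,|\partial_jm|}{|m-\rho^{-1}|^2}\le\frac{|a|\lambda\Im m}{\eps|m-\rho^{-1}|^2}\le C\lambda^{-2}.
\end{align}
Gaussian integration by parts gives
\[
\int uz\,d\mu=\sum_{j\ge0}b_j\int\partial_jz\,d\mu.
\]
(Apply it first with $V_j$ replaced by $0$ for $j>n$ in the definition of $z$. Then let $n\to\infty$, using strong resolvent convergence and~\eqref{eq-dz}.) By~\eqref{eq-dz}, the terms with $j>1/\lambda$ contribute $o(\lambda)$.

Differentiating the first two formulas in Proposition~\ref{prop-z}(a) and iterating,
\[
\partial_jz=-\frac\lambda a\,\rho^{-2j}\,(1-z\circ f^j)^2\prod_{i=0}^{j-1}\Bigl(1+\frac{\lambda v}{g-\lambda v}\Bigr)^2\circ f^i.
\]
For $j\le1/\lambda$, H\"older's inequality gives $\int|\partial_jz|\,d\mu\le C\lambda\int e^{Cj\lambda|v|}\,d\mu\le C\lambda$. For fixed $j$, the product tends to $1$ in $L^1$. So by Lemma~\ref{lem-fixed}(a), $\lambda^{-1}\int\partial_jz\,d\mu\to-\omega^j/(2i\sin k)$. Since $F_u(\omega)=\sum_{j\ge0}b_j\omega^j$, dominated convergence yields~\eqref{eq-good}.
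\end{proof}

\section{Lyapunov exponents for intermittency maps}
\label{sec-PM}

The map~\eqref{eq-LSV} is mixing, so $\omega^2$ is not an eigenvalue when $k\neq\pi/2$. Hence Theorem~\ref{thm-PM} is a consequence of Theorem~\ref{thm-fixed} and the following result, which adapts the inducing argument of~\cite{GM}.

\begin{prop}
Let $v$ be as in Theorem~\ref{thm-PM}, and let $|\omega|=1$, $\omega\ne1$. Then $v=\psi-\omega P\psi$ for some $\psi\in L^1$.
\end{prop}

\begin{proof}
Decreasing $\eta$ if necessary, we may suppose that $\eta<\gamma$. Let $Y=(\frac12,1]$, with first return time $r$ and first return map $F=f^r$. Define
\[
H=\bar\omega^{\,r},\qquad V=\sum_{j<r}\bar\omega^j\,v\circ f^j,\qquad V^*=\max_{n\le r}\Bigl|\sum_{j<n}\bar\omega^j\,v\circ f^j\Bigr|
\]
on $Y$. We use the standard estimates $\mu(r=n)\le Cn^{-1-1/\gamma}$, and $f^jy\le C(n-j)^{-1/\gamma}$ for $r(y)=n$, $1\le j<n$; see~\cite{Gouezel,LSV}. Write $v=v(0)+(v-v(0))$. The first term contributes a bounded geometric sum, so $V^*\le Cr^{1-\eta/\gamma}$. Since $\eta>2\gamma-1$,
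\begin{align}\label{eq-rV}
\int_YrV^*\,d\mu\le C\sum_nn^{1-(1+\eta)/\gamma}<\infty.
\end{align}

The twisted transfer operator of $F$ is $M_H\phi=\sum_{n\ge1}\omega^nP^n(1_{\{r=n\}}\phi)$. By~\cite[Lemma~2.5 and the proof of Lemma~3.2]{GM}, there is a Banach space of bounded, symbolically Lipschitz functions on $Y$ which contains $M_HV$ and on which $M_H$ has essential spectral radius less than $1$.

Let $\tau(x)=\min\{n\ge0:f^nx\in Y\}$. If $M_H\phi=\phi$, then $\phi=H\,\phi\circ F$, and so $\tilde\phi=\bar\omega^\tau\phi\circ f^\tau$ satisfies $\tilde\phi\circ f=\omega\tilde\phi$. By mixing, $\phi=0$. Hence $1-M_H$ is invertible, and there is a bounded function $\chi$ with $(1-M_H)\chi=M_HV$. Setting $\hat V=V+\chi-H\,\chi\circ F$, we have $M_H\hat V=0$.

To return to $X$, define
\[
\psi_1=\sum_{j<\tau}\bar\omega^j\,v\circ f^j-\bar\omega^\tau\chi\circ f^\tau,\qquad
\psi_2=\sum_{j\ge0}\omega^jP^j\bigl(1_{Y\cap\{r>j\}}\hat V\bigr).
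\]
By Kac's formula, $\|\psi_1\|_1\le\int_Yr(2V^*+\|\chi\|_\infty)\,d\mu$. Also $\|\psi_2\|_1\le\int_Yr|\hat V|\,d\mu$. Both are finite by~\eqref{eq-rV}. Checking separately on $Y$ and on its complement, we find that
\[
v=1_Y\hat V+\psi_1-\bar\omega\,\psi_1\circ f.
\]
Moreover,
\[
(1-\omega P)\psi_2=1_Y\hat V-M_H\hat V=1_Y\hat V,\qquad(1-\omega P)(-\bar\omega\,\psi_1\circ f)=\psi_1-\bar\omega\,\psi_1\circ f.
\]
Hence $\psi=\psi_2-\bar\omega\,\psi_1\circ f$ has the required properties.
\end{proof}

\appendix

\section{Averaging over the energy}
\label{sec-app}

Lemma~\ref{lem-av} is second order perturbation theory away from the real axis, and we do not regard it as new. We give the proof because we need it for arbitrary $v\in L^2$.

\begin{proof}[Proof of Lemma~\ref{lem-av}]
For $0<t\le1$, let $T(t)=\int\Theta(y)q(y+it)\,dy$. Since $q$ is analytic,
\[
T^{(j)}(t)=(-i)^j\int\Theta^{(j)}(y)q(y+it)\,dy.
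\]
By Proposition~\ref{prop-z}(c), $|T^{(j)}(t)|\le CA\lambda^2t^{-3}$ for $j\le4$. Taylor's formula at $t=1$ gives
\begin{align}\label{eq-Taylor}
T(0+)=\sum_{j=0}^3\frac{(-1)^j}{j!}T^{(j)}(1)+\frac16\int_0^1t^3T^{(4)}(t)\,dt,
\end{align}
so $|T(0+)|\le CA\lambda^2$. By~\eqref{eq-Th} and dominated convergence, $\Re T(0+)=\int\Theta(L_\lambda-L_0)\,dy$. This proves~(a).

Now fix $E\in\C^+$ with $\Im E\le1$, and let $\psi=(1-\rho^{-2}P)^{-1}v\in L^2$. By Proposition~\ref{prop-z}(a),
\[
\int vz\,d\mu=\int\psi(z-Z)\,d\mu=-\frac\lambda a\int\psi v(1-z)(1-Z)\,d\mu.
\]
As $\lambda\to0$, $z$ stays bounded and $\|z\|_2\to0$. Hence by Proposition~\ref{prop-z}(b),
\[
\lambda^{-2}q(E)\to q_*(E)=-\frac1{2a^2}\bigl(2F_v(\rho^{-2})-c_0\bigr).
\]
By~\eqref{eq-Taylor} and dominated convergence, the boundary value of $\lambda^{-2}q$ converges to that of $q_*$ in the sense of distributions.

The factor $-1/(2a^2)$ is analytic across $(-2,2)$, where it equals the real function $1/(8\sin^2k)$. The map $E\mapsto\rho^{-2}$ is conformal across $(-2,2)$ and sends $2\cos k$ to $e^{-2ik}$. Finally, $\Re(2F_v(te^{-i\theta})-c_0)=\sum_{n\in\Z}t^{|n|}c_ne^{in\theta}$. Taking real parts proves~(b).
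\end{proof}

\begin{thebibliography}{99}

\bibitem{APW} L. Arnold, G. Papanicolaou and V. Wihstutz. Asymptotic analysis of the Lyapunov exponent and rotation number of the random oscillator and applications. {\em SIAM J. Appl. Math.} {\bf 46} (1986) 427--450.

\bibitem{BS} J. Bourgain and W. Schlag. Anderson localization for Schr\"odinger operators on $\Z$ with strongly mixing potentials. {\em Comm. Math. Phys.} {\bf 215} (2000) 143--175.

\bibitem{CL} R. Carmona and J. Lacroix. {\em Spectral Theory of Random Schr\"odinger Operators}. Birkh\"auser, 1990.

\bibitem{CS} V. Chulaevsky and T. Spencer. Positive Lyapunov exponents for a class of deterministic potentials. {\em Comm. Math. Phys.} {\bf 168} (1995) 455--466.

\bibitem{CMR} J. A. Cima, A. L. Matheson and W. T. Ross. {\em The Cauchy Transform}. Amer. Math. Soc., 2006.

\bibitem{CC} G. Cohen and J.-P. Conze. The CLT for rotated ergodic sums and related processes. {\em Discrete Contin. Dyn. Syst.} {\bf 33} (2013) 3981--4002.

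\bibitem{DK} P. Deift and R. Killip. On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials. {\em Comm. Math. Phys.} {\bf 203} (1999) 341--347.

\bibitem{FMT} M. Field, I. Melbourne and A. T\"or\"ok. Decay of correlations, central limit theorems and approximation by Brownian motion for compact Lie group extensions. {\em Ergodic Theory Dynam. Systems} {\bf 23} (2003) 87--110.

\bibitem{GS} J. Garnier and K. S{\o}lna. Pulse propagation in random media with long-range correlation. {\em Multiscale Model. Simul.} {\bf 7} (2009) 1302--1324.

\bibitem{Gordin} M. I. Gordin. The central limit theorem for stationary processes. {\em Soviet Math. Dokl.} {\bf 10} (1969) 1174--1176.

\bibitem{GM} G. A. Gottwald and I. Melbourne. Central limit theorems and suppression of anomalous diffusion for systems with symmetry. {\em Nonlinearity} {\bf 29} (2016) 2941--2960. (Numbering refers to the version of 19 February 2015.)

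\bibitem{Gouezel} S. Gou\"ezel. Central limit theorem and stable laws for intermittent maps. {\em Probab. Theory Related Fields} {\bf 128} (2004) 82--122.

\bibitem{IK} F. M. Izrailev and A. A. Krokhin. Localization and the mobility edge in one-dimensional potentials with correlated disorder. {\em Phys. Rev. Lett.} {\bf 82} (1999) 4062--4065.

\bibitem{IKM} F. M. Izrailev, A. A. Krokhin and N. M. Makarov. Anomalous localization in low-dimensional systems with correlated disorder. {\em Phys. Rep.} {\bf 512} (2012) 125--254.

\bibitem{KW} M. Kappus and F. Wegner. Anomaly in the band centre of the one-dimensional Anderson model. {\em Z. Phys. B} {\bf 45} (1981) 15--21.

\bibitem{Kotani} S. Kotani. Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schr\"odinger operators. In {\em Stochastic Analysis (Katata/Kyoto, 1982)}, North-Holland, 1984, 225--247.

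\bibitem{LSV} C. Liverani, B. Saussol and S. Vaienti. A probabilistic approach to intermittency. {\em Ergodic Theory Dynam. Systems} {\bf 19} (1999) 671--685.

\bibitem{Luck} J. M. Luck. Cantor spectra and scaling of gap widths in deterministic aperiodic systems. {\em Phys. Rev. B} {\bf 39} (1989) 5834--5849.

\bibitem{PF} L. Pastur and A. Figotin. {\em Spectra of Random and Almost-Periodic Operators}. Springer, 1992.

\bibitem{PW} M. Peligrad and W. B. Wu. Central limit theorem for Fourier transforms of stationary processes. {\em Ann. Probab.} {\bf 38} (2010) 2009--2022.

\bibitem{SSB} C. Sadel and H. Schulz-Baldes. Positive Lyapunov exponents and localization bounds for strongly mixing potentials. {\em Adv. Theor. Math. Phys.} {\bf 12} (2008) 1377--1399.

\bibitem{Simon} B. Simon. Kotani theory for one dimensional stochastic Jacobi matrices. {\em Comm. Math. Phys.} {\bf 89} (1983) 227--234.

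\bibitem{Thouless} D. J. Thouless. Percolation and localization. In {\em Ill-Condensed Matter (Les Houches, 1978)}, North-Holland, 1979, 1--62.

\end{thebibliography}

\end{document}
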